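\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\PG}{\mathfrak{P}_G}
\newcommand{\z}{\zeta^\triangleleft}

\title{Local normal zeta functions of nilpotent groups:\\ a short proof of Voll's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, elementary proof of Voll's formula for the local normal
zeta functions of a torsion-free, class-$2$-nilpotent group whose Pfaffian
hypersurface is smooth and without lines, and deduce his functional equation.
We sum over finite groups of characters of the centre without sorting them by
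isomorphism type. The same count of subgroups in a direct product then yields
both the uniform term and the contribution of the hypersurface.
\end{abstract}

\section{Introduction}

Grunewald, Segal and Smith~\cite{GSS} attached to a finitely generated,
torsion-free nilpotent group~$G$ (a $\mathfrak{T}$-group) the Dirichlet series
\[
\z_G(s)=\sum_{N\triangleleft G,\ |G:N|<\infty}|G:N|^{-s}
=\prod_{p\text{ prime}}\z_{G,p}(s),
\]
in which the \textsl{local normal zeta function} $\z_{G,p}(s)$ collects the
subgroups of $p$-power index. They proved that each local factor is rational
in~$p^{-s}$. The model is the classical formula
\begin{equation}\label{abelian}
\zeta_{\Z^d,p}(s)=Z_d(p,p^{-s}),\qquad
Z_d(q,t):=\prod_{i=0}^{d-1}\frac1{1-q^it}.
\end{equation}
In general the dependence on~$p$ involves numbers of points on varieties
over~$\Fp$, by work of du~Sautoy and Grunewald~\cite{duSG}, and
du~Sautoy~\cite{duS} showed that an elliptic curve can occur.

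Extending his work~\cite{VollBT}, Voll~\cite{Voll} made this dependence
explicit for the groups of class~$2$ whose Pfaffian hypersurface is smooth and
has no lines. He sorts the lattices in the centre by elementary divisors,
parametrizes those of each type by a coset space, and counts them by means of
flag varieties. He then corrects the result at each point of the hypersurface
by a computation in local coordinates. His functional equation rests on a
symmetry going back to Igusa~\cite{Igusa}, proved with Schubert cells.
Paajanen~\cite{Paajanen} developed this method further in order to admit lines.
Later Voll~\cite{VollAnn} obtained the functional equation for all
$\mathfrak{T}$-groups of class~$2$ and almost all primes, using $p$-adic
integration and resolution of singularities.

In this paper we prove the main theorem of~\cite{Voll} and its corollary
without lattice types, flag varieties or $p$-adic integrals.

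\section{Statement of results}

Let $G$ be a $\mathfrak{T}$-group of class~$2$. Its centre $Z$ and the quotient
$V=G/Z$ are free abelian. We fix a basis $y_1,\dots,y_m$ of~$Z$ and identify
$V$ with~$\Z^d$. (In~\cite{Voll}, $m$ is called~$d'$.) The commutator map
$V\times V\to Z$ then has the form $[u,v]=u^{\mathsf T}M(\mathbf y)v$, where
$M(\mathbf y)$ is an alternating matrix of integral linear forms. Put
$f=\operatorname{Pf}M(\mathbf y)$. If $f\neq0$, the equation $f=0$ defines the
\textsl{Pfaffian hypersurface} $\PG\subset\mathbb{P}^{m-1}$, and we write
$n_{\PG}(p)=|\PG(\Fp)|$.

Suppose that $\PG$ is smooth and without lines over~$\overline{\Q}$. We say
that it has \textsl{good reduction} mod~$p$ if its reduction is a hypersurface
with the same two properties over~$\overline{\mathbb F}_p$. This is the sense
in which the hypothesis is used in~\cite[\S3]{Voll}; see also
Proposition~\ref{sharp} below. It excludes finitely many primes, because the
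singular locus and the scheme of lines are projective over~$\Z$ with empty
generic fibre.

For $n\geq0$, with $\binom ni_q$ the Gaussian binomial coefficient, define
\begin{equation}\label{Sn}
S_n(q;x,z):=\sum_{i=0}^n\binom ni_q\,
\frac{(-z)^i\,q^{-\binom i2}\,(1-q^{n-2i}z)}
{(1-q^{i(n-i)}z^ix)\prod_{k=-i}^{n-i}(1-q^kz)}.
\end{equation}

\begin{theorem}[cf.\ {\cite[Theorem~3]{Voll}}]\label{main}
Let $f\neq0$ and let $\PG$ be smooth and without lines. At every prime~$p$ of
good reduction,
\begin{equation}\label{formula}
\z_{G,p}(s)=W_0(p,p^{-s})+n_{\PG}(p)\,W_1(p,p^{-s}),
\end{equation}
where, with $x=t^d$ and $z=q^dt$,
\begin{align*}
W_0(q,t)&=Z_d(q,t)\,(1-x)\,S_m(q;x,z),\\
W_1(q,t)&=Z_d(q,t)\,\frac{(1-t^2)\,q^dt^{d-1}}{1-q^{d+m-2}t^{d-1}}\,
S_{m-1}(q;q^{m-1}xz,z/q).
\end{align*}
\end{theorem}

\begin{corollary}[cf.\ {\cite[Corollary~1]{Voll}}]\label{funeq}
At the same primes,
\[
\z_{G,p}(s)\big|_{p\to p^{-1}}
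=(-1)^{d+m}p^{\binom{d+m}2-(2d+m)s}\,\z_{G,p}(s).
\]
\end{corollary}

The effect of $p\to p^{-1}$ on $n_{\PG}(p)$ is recalled in
Section~\ref{mainproof}. The further assumptions made in~\cite{Voll}, that
$G'=Z$ and that $f$ be (absolutely) irreducible, will not be needed.

The functions $S_n$ enter through the next result. For a finite abelian
$p$-group~$A$ write
\[
|A|=p^{\ell(A)},\qquad \exp(A)=p^{e(A)},\qquad
\sigma(A;z)=\sum_{K\leq A}z^{\ell(K)}.
\]

\begin{theorem}\label{aux}
For every prime $p$ and $n\geq0$ we have, in $\Q[[x,z]]$,
\begin{equation}\label{genfun}
\sum_{e\geq0}x^e\,\sigma\big((\Z/p^e)^n;z\big)=S_n(p;x,z).
\end{equation}
For $n\geq1$,
\begin{equation}\label{recip}
S_n(q^{-1};x^{-1},z^{-1})=(-1)^{n-1}q^{\binom n2}x^2z^n\,S_n(q;x,z).
\end{equation}
\end{theorem}

To prove Theorem~\ref{main} we write $\z_{G,p}(s)$ as a sum over the finite
$p$-groups~$H$ of characters of~$Z$, and compare the term of $H$ with that
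of~$pH$. The hypersurface affects this step only when $H$ is cyclic. Its
contribution is therefore found by counting the groups $H$ of which a given
cyclic group is a multiple~$p^rH$, and this count is also the one behind
Theorem~\ref{aux}. Besides~\eqref{abelian}, the proof takes for granted only
duality of finite abelian groups, the normal form of alternating matrices
over~$\Zp$, Hensel's lemma and the $q$-Pascal rules.

Several ingredients are known, although we include their proofs.
Lemma~\ref{reduction} is a dual form of~\cite[Lemma~6.1]{GSS}. The roles of
the two geometric hypotheses in Lemma~\ref{step} were recognized by Voll
(\cite[\S3]{Voll}, \cite[Lemma~1]{VollSing}). Lemma~\ref{product} is due to
Ramar\'e~\cite[\S3]{Ramare}, who credits one half of the recursion to Bhowmik.
We claim no novelty for Theorem~\ref{aux} either. Sums like~\eqref{Sn} are
familiar from the Bailey chain~\cite{Andrews}, and Shen and Voll~\cite{ShenVoll}
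found a similar one for higher Heisenberg groups. Moreover, the count of
lattices in~\cite[\S3]{Voll} shows that $(1-x)(1-xz^n)S_n$ is the function
$F_n(q^{-1},\mathbf X)$ of~\cite[Theorem~4]{Voll} at $X_i=q^{i(n-i)}z^{n-i}x$.
This identity, which no proof below uses, turns our $W_0$ and $W_1$ into
Voll's. Finally, \eqref{telescope} is the usual passage from Igusa's local zeta
function to a Poincar\'e series, which Klopsch and Voll~\cite{KV} used in
counting subalgebras. What we add is the passage from $H$ to~$pH$, and the
observation that Ramar\'e's lemma then delivers $W_0$, $W_1$ and their symmetry.

Our last statement, on which the others do not depend, shows that nothing has
been lost by our reading of `good reduction'. Consider the condition
\begin{itemize}
\item[$(*)$] if $a,b\in\Fp^m$ are linearly independent, then
$\ker M(a)\cap\ker M(b)=0$ in~$\Fp^d$.
\end{itemize}
It holds at the primes of good reduction: a common kernel vector would make
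$M(\lambda a+\mu b)$ singular for all $\lambda,\mu\in\overline{\mathbb F}_p$,
and so put a line on the reduction of~$\PG$.

\begin{proposition}\label{sharp}
If the reduction of $\PG$ mod~$p$ is a smooth hypersurface,
then~\eqref{formula} holds if and only if $(*)$ does. There is a group with
$G'=Z$ and with $\PG$ a smooth surface without lines, such that $\PG$ remains
smooth mod~$5$ but~\eqref{formula} fails for $p=5$.
\end{proposition}

Section~\ref{prelim} contains three lemmas, from which the results are deduced
in Section~\ref{proofs}.

\section{Characters and subgroups}\label{prelim}

Fix a prime $p$ and put $D=\Q_p/\Zp$. The chosen basis identifies
$\operatorname{Hom}(Z,D)$ with~$D^m$, and $h([u,v])=u^{\mathsf T}M(h)v$ for
$h\in D^m$. For a finite subgroup $H\leq D^m$ let
\[
X(H)=\{v\in V\mid M(h)v=0\text{ for all }h\in H\}.
\]
This subgroup of $V$ contains $p^{e(H)}V$.

\begin{lemma}\label{reduction}
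With $H$ running over the finite subgroups of $D^m$,
\[
\z_{G,p}(s)=\zeta_{\Z^d,p}(s)\sum_H|H|^{d-s}\,|V:X(H)|^{-s}.
\]
\end{lemma}

\begin{proof}
To a subgroup $N\leq G$ of $p$-power index attach $\Lambda=N\cap Z$ and
$U=NZ/Z$, so that $|G:N|=|V:U|\,|Z:\Lambda|$. Taking annihilators matches the
subgroups $\Lambda\leq Z$ of $p$-power index with the finite subgroups
$H\leq D^m$, and $|Z:\Lambda|=|H|$. Now $N$ is normal if and only if
$[V,U]\leq\Lambda$, that is, $U\leq X(H)$.

Given such a pair $(\Lambda,U)$, the preimage of $U$ in $G/\Lambda$ is central.
As $U\cong\Z^d$ is free, this preimage splits as $U\times Z/\Lambda$. The
subgroups $N$ belonging to the pair correspond to the complements
of~$Z/\Lambda$ in it, of which there are
$|\operatorname{Hom}(U,Z/\Lambda)|=|H|^d$. It remains to sum over the subgroups
$U$ of $p$-power index in $X(H)\cong\Z^d$.
\end{proof}

A cyclic subgroup of $D^m$ of order $p^j>1$ has the form
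$\langle a/p^j\rangle$, where $a\in\Z^m\setminus p\Z^m$ is determined
modulo~$p^j$ up to a unit factor.

\begin{definition}
A finite subgroup of $D^m$ is {\rm Pfaffian} if it is a non-trivial cyclic
group $\langle a/p^j\rangle$ as above with $f(a)\equiv0\bmod p^j$. For finite
$H\leq D^m$, let $k(H)$ be the number of Pfaffian groups among
$H,pH,p^2H,\dots$
\end{definition}

\begin{lemma}\label{step}
If $\PG$ is smooth mod~$p$ and $(*)$ holds, then
\[
|V:X(H)|=p^{\,d\,e(H)-2k(H)}.
\]
\end{lemma}

\begin{proof}
Multiplication by $p$ maps $V$ onto $(pV+X(H))/X(H)$ with kernel~$X(pH)$.
Hence
\begin{equation}\label{onestep}
|V:X(H)|=p^{\,d-\delta(H)}\,|V:X(pH)|,
\end{equation}
where $\delta(H)$ is the dimension of the image of $X(H)$ in $V/pV=\Fp^d$. By
induction on $e(H)$ it suffices to show, for $H\neq0$, that $\delta(H)=2$ if
$H$ is Pfaffian and $\delta(H)=0$ otherwise.

If $H$ is not cyclic, it contains elements $a/p$ and $b/p$ with $a,b$ linearly
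independent mod~$p$. Then $\delta(H)=0$ by~$(*)$.

If $H=\langle a/p^j\rangle$, then $X(H)$ is defined by
$M(a)v\equiv0\bmod p^j$. After a change of basis of~$\Zp^d$, which multiplies
$f$ by a unit, we have
\[
M(a)=\operatorname{diag}(c_1J,\dots,c_{d/2}J),\qquad
J=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad f(a)=c_1\cdots c_{d/2}.
\]
Suppose that $p$ divides two of the~$c_i$, so that four rows of $M(a)$ vanish
mod~$p$. Every term in the expansion of a Pfaffian has at least two factors
from these rows or the corresponding columns. So $f$ and all its partial
derivatives vanish at $a$ mod~$p$, contrary to smoothness. We may thus assume
that $c_2,\dots,c_{d/2}$ are units, and the congruences become
\[
f(a)v_1\equiv f(a)v_2\equiv v_3\equiv\dots\equiv v_d\equiv0\mod p^j.
\]
Their solutions reduce mod~$p$ to a plane if $p^j\mid f(a)$, and to zero
otherwise.
\end{proof}

\begin{lemma}[Ramar\'e]\label{product}
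Let $B$ be cyclic of order $p^b$ and let $A$ be a finite abelian group with
$p^bA=0$. Then
\begin{align}
\sum_{\substack{H\leq A\times B\\ H\text{ projects onto }B}}z^{\ell(H)}
&=z^b|A|\,\sigma(A;z/p),\label{onto}\\
(1-z)\,\sigma(A\times B;z)&=\sigma(A;pz)-z^{b+1}|A|\,\sigma(A;z/p).\label{ramare}
\end{align}
\end{lemma}

\begin{proof}
We may assume that $b\geq1$. Let $\beta$ generate~$B$. A subgroup $H$
projecting onto $B$ is determined by $K=H\cap A$ and the coset
$\{a\mid(a,\beta)\in H\}\in A/K$. Every such pair occurs, because $p^bA=0$.
Since $\ell(H)=b+\ell(K)$ and $|A/K|=|A|p^{-\ell(K)}$, we get~\eqref{onto}.
The remaining subgroups are those of $A\times pB$, so
\[
\sigma(A\times B;z)=\sigma(A\times pB;z)+z^b|A|\,\sigma(A;z/p).
\]
On the other hand, the subgroups meeting $B$ trivially are the graphs of the
homomorphisms $K\to B$ with $K\leq A$, and there are $|K|$ of these for
each~$K$. The other subgroups are those containing $p^{b-1}B$. As
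$B/p^{b-1}B\cong pB$,
\[
\sigma(A\times B;z)=z\,\sigma(A\times pB;z)+\sigma(A;pz).
\]
Eliminating $\sigma(A\times pB;z)$ gives~\eqref{ramare}.
\end{proof}

\section{Proofs}\label{proofs}

\subsection{Proof of Theorem~\ref{aux}}

We have $S_0=1/(1-x)$ and, for $n\geq1$,
\begin{equation}\label{rec}
(1-z)\,S_n(q;x,z)=S_{n-1}(q;x,qz)-z\,S_{n-1}(q;q^{n-1}xz,z/q).
\end{equation}
To check this, compare the summands of index $i$, $i$ and $i-1$ in the three
sums. After division by the fraction displayed in~\eqref{Sn}, the required
identity is
\[
(1-z)\binom ni_q=(q^i-z)\binom{n-1}i_q+(1-q^{n-i}z)\binom{n-1}{i-1}_q,
\]
whose coefficients of $z^0$ and $z^1$ are the two $q$-Pascal rules.

The left hand side of~\eqref{genfun} also equals $1/(1-x)$ for $n=0$. It
satisfies the recursion~\eqref{rec} with $q=p$, by~\eqref{ramare} for
$A=(\Z/p^e)^{n-1}$ and $b=e$. This proves~\eqref{genfun}.

Equation~\eqref{recip} is clear for $S_1=1/((1-x)(1-xz))$. Let $n\geq2$ and
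invert $q,x,z$ in~\eqref{rec}. By induction, the two terms on the right are
multiplied by $(-1)^nq^{\binom{n-1}2}$ times
\[
x^2(qz)^{n-1}\qquad\text{and}\qquad z^{-2}(q^{n-1}xz)^2(z/q)^{n-1},
\]
respectively. Both factors equal $(-1)^nq^{\binom n2}x^2z^{n-1}$. As $1-z$ is
multiplied by $-z^{-1}$, equation~\eqref{recip} follows.\qed

\subsection{Proof of Theorem~\ref{main} and Corollary~\ref{funeq}}\label{mainproof}

We use only that $\PG$ is smooth mod~$p$ and that $(*)$ holds. Put $t=p^{-s}$,
$x=t^d$ and $z=p^dt$; all sums below are formal power series in~$t$. By
Lemmas~\ref{reduction} and~\ref{step},
\[
\z_{G,p}(s)=Z_d(p,t)\,\Sigma,\qquad
\Sigma:=\sum_Hx^{e(H)}z^{\ell(H)}t^{-2k(H)}.
\]
If $C$ is Pfaffian, then $pC$ is Pfaffian or trivial. The Pfaffian groups among
the multiples $p^rH$ of~$H$ therefore have orders $p,p^2,\dots,p^{k(H)}$. We
insert
\begin{equation}\label{telescope}
t^{-2k(H)}=1+(1-t^2)\sum_{j=1}^{k(H)}t^{-2j}
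\end{equation}
and assign the $j$-th summand to the Pfaffian multiple $C=p^rH$ of
order~$p^j$. As then $e(H)=r+j$, we obtain
\begin{equation}\label{split}
\Sigma=\sum_Hx^{e(H)}z^{\ell(H)}
+(1-t^2)\sum_{j\geq1}t^{-2j}\sum_{\substack{C\text{ Pfaffian}\\|C|=p^j}}\;
\sum_{r\geq0}x^{r+j}\sum_{H:\;p^rH=C}z^{\ell(H)}.
\end{equation}
The groups $H$ with $e(H)\leq e$ are the subgroups of $(p^{-e}\Z/\Z)^m$. So
by~\eqref{genfun} the first sum is $(1-x)S_m(p;x,z)$.

The innermost sum does not involve $M$, and $\mathrm{GL}_m(\Zp)$ permutes the
cyclic subgroups of order $p^j$ in $D^m$ transitively. To evaluate it we may
therefore take $C=0\times p^{-j}\Z/\Z\leq D^{m-1}\times D$. Then $p^rH=C$ says
precisely that $H$ is a subgroup of $A\times B$ projecting onto~$B$, where
$A=(p^{-r}\Z/\Z)^{m-1}$ and $B=p^{-r-j}\Z/\Z$. By~\eqref{onto}
and~\eqref{genfun}, the sum over $r$ in~\eqref{split} is
\[
\sum_{r\geq0}(xz)^{r+j}p^{r(m-1)}\sigma\big((\Z/p^r)^{m-1};z/p\big)
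=(xz)^j\,S_{m-1}(p;p^{m-1}xz,z/p).
\]

Finally, by smoothness and Hensel's lemma, each of the $(p-1)n_{\PG}(p)$
non-zero solutions of $f\equiv0$ mod~$p$ lifts to $p^{(m-1)(j-1)}$ solutions
mod~$p^j$. Dividing by the number $(p-1)p^{j-1}$ of units, we find
$n_{\PG}(p)\,p^{(m-2)(j-1)}$ Pfaffian groups of order~$p^j$. Since
$xzt^{-2}=p^dt^{d-1}$, the sum over $j$ is geometric, and
\[
\Sigma=(1-x)S_m(p;x,z)
+n_{\PG}(p)\,\frac{(1-t^2)\,p^dt^{d-1}}{1-p^{d+m-2}t^{d-1}}\,
S_{m-1}(p;p^{m-1}xz,z/p).
\]
This proves Theorem~\ref{main}.\qed

\bigskip
For the corollary we need, as does~\cite{Voll}, the rationality and the
functional equation of the Weil zeta function (see~\cite[\S\S1--2]{Deligne}).
For a smooth projective variety $Y$ of pure dimension~$\nu$ over~$\Fp$, they
state that
\[
|Y(\mathbb F_{p^e})|=\sum_{\alpha\in\mathbb C^*}\mu(\alpha)\,\alpha^e
\qquad(e\geq1)
\]
for a unique finitely supported function $\mu:\mathbb C^*\to\Z$, and that
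$\mu(p^\nu/\alpha)=\mu(\alpha)$. Following~\cite{DM,Voll}, one takes for $Y$
the reduction of $\PG$ and defines $n_{\PG}(p^{-1})$ as the value of the right
hand side at $e=-1$. Thus $n_{\PG}(p^{-1})=p^{2-m}n_{\PG}(p)$.

Now invert $q$ and $t$ in $W_0$ and $W_1$, and put
$\varepsilon=(-1)^mq^{\binom m2}xz^m$. The function $Z_d$ is multiplied by
$(-1)^dq^{\binom d2}t^d$ and, by~\eqref{recip}, $(1-x)S_m$ is multiplied
by~$\varepsilon$. So $W_0$ is multiplied by
\[
\eta:=(-1)^dq^{\binom d2}t^d\,\varepsilon=(-1)^{d+m}q^{\binom{d+m}2}t^{2d+m}.
\]
If $m=1$, then $n_{\PG}(p)=0$ and we are done. If $m\geq2$, the fraction
in~$W_1$ is multiplied by $q^{m-2}/(xz)$ and, by~\eqref{recip}, the factor
$S_{m-1}(q;q^{m-1}xz,z/q)$ by $xz\varepsilon$. Hence $W_1$ is multiplied
by~$q^{m-2}\eta$. At $q=p$ the factor $q^{m-2}$ cancels the one coming from
$n_{\PG}(p)$, which proves Corollary~\ref{funeq}.\qed

\subsection{Proof of Proposition~\ref{sharp}}

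We have seen that $(*)$ suffices. It was used neither for cyclic groups in
Lemma~\ref{step} nor in the evaluation of~$\Sigma$. So if it fails for a pair
$a,b$, then~\eqref{onestep} still gives $|V:X(H)|\leq p^{\,d\,e(H)-2k(H)}$ for
all~$H$, now with strict inequality for $H=\langle a/p,b/p\rangle$. By
Lemma~\ref{reduction}, the left hand side of~\eqref{formula} then exceeds the
right hand side for large real~$s$.

For the example, let $R$ be the $4\times4$ matrix with $y_1-iy_2$ in position
$(i,i)$ and $y_3-iy_4$ in position $(i,i+1)$ for $1\leq i\leq4$ (indices
mod~$4$), and zeros elsewhere. The matrix
$M_0=\left(\begin{smallmatrix}0&R\\-R^{\mathsf T}&0\end{smallmatrix}\right)$
has Pfaffian $\pm(y_1^4-y_2^4-y_3^4+y_4^4)$ mod~$5$, which defines a smooth
surface. Its first column involves only two linear forms, so $(*)$ fails for
$p=5$.

The $28$ entries above the diagonal of $M_0$ generate the module of integral
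linear forms. Transforming them by an element of $\mathrm{SL}_{28}(\Z)$
congruent to~$1$ mod~$5$ preserves this property and the reduction mod~$5$.
These elements are Zariski dense in $\mathrm{SL}_{28}$, which acts transitively
on the $28\times4$ matrices of rank~$4$. The resulting matrices $M$ are
therefore Zariski dense among all alternating $8\times8$ matrices of linear
forms in four variables. Beauville's appendix to~\cite{Voll} shows that a
general Pfaffian hypersurface of degree greater than $2n-3$ in $\mathbb P^n$
has no lines. So some $M$ defines a quartic surface without lines
over~$\overline\Q$, which is smooth because its reduction is. The group with
commutator matrix~$M$ has the stated properties.\qed

\end{document}
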